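\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[centering]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Instability of stationary solutions]{A short proof of the
instability criterion for stationary solutions of nonlinear
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukaya and Hayashi recently obtained an instability criterion for the
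algebraically decaying ground state $\phi_0$ of the double-power nonlinear
Schr\"odinger equation in dimensions $d\ge2$. It is stated in terms of the
limit $\eta_0$ of $\pt_\omega\phi_\omega$ as $\omega\downarrow0$. We give a
short proof of their theorem for the full range of parameters. After division
by the ground state, the linearized equation has an explicit supersolution.
One comparison lemma then gives the convergence to $\eta_0$, its uniqueness,
and its asymptotics. The unstable direction comes from a truncation of
$\eta_0/\phi_0$, and the Lyapunov functional is a quadratic form of finite
rank. We also show that the mass slope converges to $\pair{\eta_0}{\phi_0}$
whenever $\phi_0\in L^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $d\ge2$ and $1<p<q<(d+2)/(d-2)_+$, and consider
\begin{equation}\label{nls}
  i\pt_tu+\Delta u-|u|^{p-1}u+|u|^{q-1}u=0,\qquad (t,x)\in\R\times\R^d.
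\end{equation}
This equation reads $i\pt_tu=E'(u)$, where
\[
  E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}
  -\frac1{q+1}\|u\|_{L^{q+1}}^{q+1}
\]
is of class $C^2$ on $H^1(\R^d)$. Each datum in $H^1$ generates a unique
maximal solution in $C(I;H^1)\cap C^1(I;H^{-1})$, along which $E$ and the
$L^2$ norm are constant \cite[Chapter~4]{C03}.

For $\omega\ge0$, let $\phi_\omega$ be the positive, radial, decreasing ground
state of
\begin{equation}\label{profile}
  -\Delta\phi+\omega\phi+|\phi|^{p-1}\phi-|\phi|^{q-1}\phi=0;
\end{equation}
see \cite{BL83} and \cite[Proposition~1.1]{FH21}. Then
$e^{i\omega t}\phi_\omega$ solves \eqref{nls}. The decay of the stationary
solution $\phi_0$ is known from V\'eron \cite{V81}, in the form recorded in
\cite[Proposition~1.2]{FH21}:
\begin{equation}\label{decay}
  \phi_0(r)\sim r^{-\alpha}(\log r)^{-\sigma},\qquad
  \alpha=\max\Bigl\{\frac2{p-1},\,d-2\Bigr\}.
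\end{equation}
Here $\sigma=(d-2)/2$ if $p=p^*:=d/(d-2)_+$, and $\sigma=0$ otherwise. We write
$f\sim g$ when $f/g$ has a finite positive limit as $r\to\infty$. Consequently,
\begin{equation}\label{l2}
  \phi_0\in L^2(\R^d)\iff 2\alpha>d\ \text{ or }\ (d,p)=(4,2).
\end{equation}

\subsection{Stability and instability}
\begin{definition*}
Suppose that $\phi_0\in L^2$. We call $\phi_0$ \emph{stable} if for each
$\eps>0$ all data sufficiently close to $\phi_0$ in $H^1$ generate global
solutions with
\[
  \sup_{t\in\R}\ \inf_{(\theta,a)\in\R\times\R^d}
  \|u(t)-e^{i\theta}\phi_0(\cdot-a)\|_{H^1}<\eps,
\]
and \emph{unstable} if this fails.
\end{definition*}

The linearization of \eqref{profile} is
\[
  L_\omega=-\Delta+\omega+V_\omega,\qquad
  V_\omega=p\phi_\omega^{p-1}-q\phi_\omega^{q-1}.
\]
Put $M(\omega)=\frac12\|\phi_\omega\|_{L^2}^2$. At a positive frequency,
$M'(\omega)<0$ implies instability \cite{SS85,GSS87}. That theory needs a gap
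between zero and the essential spectrum of $L_\omega$, and the gap closes at
$\omega=0$. Fukaya and Hayashi first proved instability of $\phi_0$ under a
scaling condition \cite{FH21}. They then obtained a zero-frequency slope
criterion, for $d=1$ in \cite{FH25} and for $d\ge2$ in \cite{FH26}.

\subsection{Main result}
Let $\cF(H^s)$ be the space of functions $f$ with $(1+|x|^2)^{s/2}f\in L^2$,
and let $\pair fg=\int_{\R^d}fg\,dx$ for real $f,g$. Our aim is a short proof
of the main theorem of \cite{FH26}.

\begin{theorem}[{\cite[Theorem~1.1]{FH26}}]\label{thm:main}
Let $d\ge2$ and $\phi_0\in L^2(\R^d)$. The equation $L_0\eta_0=-\phi_0$ has
exactly one solution $\eta_0\in C^2_{\rad}(\R^d)$ such that
\begin{equation}\label{asym}
  \eta_0\sim-r^2\phi_0\quad\text{if }(d,p)\ne(4,2),\qquad
  \eta_0\sim-1\quad\text{if }(d,p)=(4,2).
\end{equation}
As $\omega\downarrow0$, we have $\pt_\omega\phi_\omega\to\eta_0$ in
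$C^2_{\mathrm{loc}}([0,\infty))$. Furthermore:
\begin{enumerate}
\item If $\phi_0\notin\cF(H^1)$, then $\pair{\eta_0}{\phi_0}=-\infty$ and
$\phi_0$ is unstable.
\item If $\phi_0\in\cF(H^1)$, then $\eta_0\in\cF(H^{-1})$, so that
$\pair{\eta_0}{\phi_0}$ is finite. When this number is negative, $\phi_0$ is
unstable.
\end{enumerate}
\end{theorem}

In \cite{FH26}, the function $\eta_0$ is built by variation of parameters.
This requires fundamental systems at the origin and at infinity, remainder
estimates for \eqref{decay} in each decay regime, and a shooting analysis to
connect the two ends. The unstable direction is then obtained by a spatial
cutoff, whose errors are estimated case by case. Finally, the Lyapunov
functional involves a modulated phase. We replace these steps by three
observations.

First, the substitution $u=\phi_\omega z$ turns $L_\omega$ into an operator
whose potential is positive outside a fixed ball. There, the primitive of
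$r^{1-d}\phi_\omega^{-2}\int_r^\infty\phi_\omega^2s^{d-1}\,ds$ is a
supersolution. It is continuous in $\omega$ down to $\omega=0$, and at
$\omega=0$ it grows exactly like $-\eta_0/\phi_0$, also when $(d,p)=(4,2)$.
Comparison with it reduces the construction of $\eta_0$ to the absence of a
radial $L^2$ kernel of $L_0$, which has a direct proof.

Second, we truncate the values of $\eta_0/\phi_0$ instead of its support. The
resulting error has a favorable sign, so it need not be estimated, and cases
(i) and (ii) are treated together.

Third, we use a phase-invariant quadratic Lyapunov functional, so that no
modulation is needed.

Several ingredients are borrowed. The ground state substitution is classical;
see \cite[Section~6]{SZ26} for a recent use with two powers. Truncated test
functions go back to Stampacchia. Lemma~\ref{lem:ker} adapts the oscillation
argument of Chang, Gustafson, Nakanishi, and Tsai \cite[Lemma~2.1]{CGNT07}.
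The idea of forming an unstable direction from $\phi_0$ and a localization of
$\eta_0$ is from \cite{FH25,FH26}. Lemma~\ref{lem:index} and the scheme of
Section~\ref{sec:inst} follow Ohta \cite{O14}, who builds on
\cite{SS85,GSS87,GR91}. Our functional is an analogue of the virial
functional, with the generator of dilations replaced by an operator of rank
two.

Apart from textbook material, we quote only the existence of the ground states,
\eqref{decay}, and Proposition~\ref{prop:known}. These facts are also quoted in
\cite{FH26}, and none of them is a statement about $L_\omega$. No result of
\cite{FH25,FH26} is used.

\subsection{A further result}
The following identity was proved in \cite[Theorem~1.2]{FH26} when
$\phi_0\notin\cF(H^1)$, and when $d\ge6$ and $p\ge p^*$. It was expected there
to hold in general. The maximum principle gives it in all cases.

\begin{theorem}\label{thm:slope}
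Let $d\ge2$ and $\phi_0\in L^2(\R^d)$. Then
$\lim_{\omega\downarrow0}M'(\omega)=\pair{\eta_0}{\phi_0}\in[-\infty,\infty)$.
\end{theorem}

We do not revisit the scaling criterion \cite[Theorem~1.3]{FH26}, or the
extension to three or more powers remarked on in that paper.

\subsection{Organization of the paper}
Section~\ref{sec:stat} lists the quoted facts and shows that $L_0$ has no
radial $L^2$ kernel. Section~\ref{sec:eta} constructs $\eta_0$, and
Section~\ref{sec:dir} the unstable direction. The proof of
Theorem~\ref{thm:main} ends in Section~\ref{sec:inst}.
Section~\ref{sec:slope} proves Theorem~\ref{thm:slope} and is not needed for
the main result.

\subsection*{Notation}
From now on, $\phi:=\phi_0\in L^2(\R^d)$. Radial functions are identified with
functions of $r=|x|$. Functions are real and radial, except in
Proposition~\ref{prop:known}\,(ii) and Section~\ref{sec:inst}. We set
\[
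  Q(f,g)=\int_{\R^d}(\nabla f\cdot\nabla g+V_0fg)\,dx,\qquad
  (f,g)_{L^2}=\operatorname{Re}\int_{\R^d}f\bar g\,dx.
\]
The pairing between $H^{-1}$ and $H^1$ extends $(\cdot,\cdot)_{L^2}$ and is
also written $\pair\cdot\cdot$.

\section{Stationary solutions}\label{sec:stat}

\subsection{Elliptic properties}
Let
\[
  K(v)=\pair{E'(v)}v
  =\|\nabla v\|_{L^2}^2+\|v\|_{L^{p+1}}^{p+1}-\|v\|_{L^{q+1}}^{q+1}.
\]

\begin{proposition}\label{prop:known}
The ground states have the following properties.
\begin{enumerate}
\item For $\omega>0$, equation \eqref{profile} has no positive radial $H^1$
solution other than $\phi_\omega$ \cite{M93,PS98,ST00}.
\item If $v\in H^1(\R^d;\mathbb C)\setminus\{0\}$ and $K(v)=0$, then
$E(v)\ge E(\phi)$ \cite[Theorem~2.1]{FH21}.
\item $\phi_\omega\to\phi$ in $H^1$ as $\omega\downarrow0$
\cite[Theorem~1.6]{FH21}.
\end{enumerate}
\end{proposition}

By elliptic regularity, the ground states are smooth, the convergence in (iii)
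is also locally uniform, and $H^1$ solutions of the linear equations below are
of class $C^2$.

We also recall that the radial initial value problem
\begin{equation}\label{ivp}
  \Delta u=Wu+F,\qquad u(0)=b,\quad u'(0)=0,
\end{equation}
has a unique solution, which depends continuously in $C^2([0,\rho])$ on
$(W,F,b)\in C([0,\rho])^2\times\R$ for every $\rho>0$. This follows from the
Volterra equation $u'(r)/r=\int_0^1t^{d-1}(Wu+F)(rt)\,dt$ and Gronwall's lemma.

\subsection{Nondegeneracy at zero frequency}
The profile equation gives
\begin{equation}\label{two}
  L_0\phi=(p-1)\phi^p-(q-1)\phi^q,\qquad
  L_0(r\phi')=-2\Delta\phi=2\phi^q-2\phi^p.
\end{equation}

\begin{lemma}\label{lem:index}
We have $Q(\phi,\phi)<0$. If $f\in H^1_{\rad}$ and $Q(\phi,f)=0$, then
$Q(f,f)\ge0$.
\end{lemma}

\begin{proof}
Since $K(\phi)=0$, we have
$\|\phi\|_{L^{q+1}}^{q+1}>\|\phi\|_{L^{p+1}}^{p+1}$, and \eqref{two} gives
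$Q(\phi,\phi)<0$. Since $E'(\phi)=0$, we have $\pair{K'(\phi)}f=Q(\phi,f)$ for
real $f$. If this number vanishes, the implicit function theorem gives
$\tau(s)=o(s)$ such that $v_s=\phi+sf+\tau(s)\phi$ satisfies $K(v_s)=0$ for
small $s$. By Proposition~\ref{prop:known}\,(ii),
$0\le E(v_s)-E(\phi)=\frac12s^2Q(f,f)+o(s^2)$.
\end{proof}

\begin{lemma}\label{lem:ker}
If $v\in C^2_{\rad}\cap L^2$ and $L_0v=0$, then $v=0$.
\end{lemma}

\begin{proof}
As $V_0$ is bounded, $L_0$ is self-adjoint on $H^2$, and $f,L_0f\in L^2$
implies $f\in H^2$. Thus $v,\phi\in H^2$. For large $r$ we have
$\phi''=-\frac{d-1}r\phi'+\phi^p-\phi^q>0$, and convexity gives
$0\le-r\phi'(r)\le2\phi(r/2)$. Hence $r\phi'\in H^2$ as well. It follows that
$v$ is orthogonal to both right-hand sides in \eqref{two}. Since $p\ne q$,
\begin{equation}\label{orth}
  \pair v{\phi^p}=\pair v{\phi^q}=0.
\end{equation}

Suppose that $v\ne0$. Its zeros are then simple, and by \eqref{orth} it has a
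zero $r_1>0$. If there is no other zero, the nonzero function
$v\phi^p(\phi^{q-p}-\phi(r_1)^{q-p})$ does not change sign, because $\phi$ is
decreasing. This contradicts \eqref{orth}.

So $v$ has two zeros $r_1<r_2$. The functions $v\mathbf 1_{\{r<r_1\}}$ and
$v\mathbf 1_{\{r_1<r<r_2\}}$ span a plane in $H^1_{\rad}$ on which $Q$
vanishes, by integration by parts. This plane contains some $f\ne0$ in the
hyperplane $\mathcal H=\{g:Q(\phi,g)=0\}$. By Lemma~\ref{lem:index} and the
Cauchy--Schwarz inequality for $Q$ on $\mathcal H$, the functional
$Q(f,\cdot)$ vanishes on $\mathcal H\oplus\R\phi=H^1_{\rad}$. Hence $f$ solves
the ODE $L_0f=0$. Since $f=0$ for $r>r_2$, we get $f=0$, a contradiction.
\end{proof}

\section{Construction of $\eta_0$ and the zero-frequency limit}\label{sec:eta}

\subsection{A comparison lemma}
Set
\[
  \mu_\omega=r^{d-1}\phi_\omega^2,\qquad
  P_\omega=\frac{L_\omega\phi_\omega}{\phi_\omega}
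  =(p-1)\phi_\omega^{p-1}-(q-1)\phi_\omega^{q-1}.
\]
By the product rule,
\[
  L_\omega(\phi_\omega z)=\phi_\omega\cL_\omega z,\qquad
  \cL_\omega z:=-\mu_\omega^{-1}(\mu_\omega z')'+P_\omega z.
\]
Fix $R\ge1$ and $\omega_0>0$ such that
\begin{equation}\label{R}
  \phi_\omega(R)^{q-p}<\frac{p-1}{q-1}\qquad(0\le\omega\le\omega_0).
\end{equation}
For these $\omega$ we have $P_\omega>0$ on $[R,\infty)$. On this interval,
define
\[
  T_\omega(r)=\int_r^\infty\mu_\omega(s)\,ds,\qquad
  Z_\omega(r)=1+\int_R^r\frac{T_\omega(s)}{\mu_\omega(s)}\,ds.
\]
Then $\mu_\omega Z_\omega'=T_\omega>0$, and so
\begin{equation}\label{super}
  \cL_\omega Z_\omega=1+P_\omega Z_\omega\ge1\qquad\text{on }[R,\infty).
\end{equation}
By Proposition~\ref{prop:known}\,(iii), $Z_\omega\to Z_0$ locally uniformly as
$\omega\downarrow0$.

\begin{lemma}\label{lem:Z}
We have $Z_0\sim r^2$ if $(d,p)\ne(4,2)$. If $(d,p)=(4,2)$, then
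$Z_0\sim r^2\log r$, that is, $\phi Z_0\sim1$. In both cases $P_0Z_0$ has a
finite limit $\gamma\ge0$ at infinity.
\end{lemma}

\begin{proof}
We use \eqref{decay}, \eqref{l2}, and l'H\^opital's rule. If $2\alpha>d$, then
$T_0\sim r\mu_0$, so $Z_0\sim r^2$ and $P_0Z_0\sim r^2\phi^{p-1}$. The last
function has a finite limit because $\alpha(p-1)\ge2$. If $(d,p)=(4,2)$, then
$\mu_0\sim r^{-1}(\log r)^{-2}$ and $T_0\sim(\log r)^{-1}$. Hence
$Z_0\sim r^2\log r$ and $P_0Z_0\sim\phi Z_0\sim1$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\rho\ge R$ and $\eps\ge0$, and let $z\in C^2([\rho,\infty))$ satisfy
$|\cL_\omega z|\le\eps$. Assume either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0<\omega\le\omega_0$ and $\phi_\omega z\in H^1(\{|x|>\rho\})$, or
\item $\omega=0$ and $z=O(Z_0)$ at infinity.
\end{enumerate}
Then
\begin{gather}
  \liminf_{r\to\infty}|\mu_\omega z'|=0,\label{flux}\\
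  |z|\le|z(\rho)|+\eps Z_\omega\qquad\text{on }[\rho,\infty).\label{comp}
\end{gather}
\end{lemma}

\begin{proof}
In case (a), put $u=\phi_\omega z$. Then
$\mu_\omega z'=r^{d-1}(\phi_\omega u'-\phi_\omega'u)$ is integrable on
$(\rho,\infty)$, which gives \eqref{flux}. In case (b), suppose that
$|\mu_0z'|\ge c>0$ for large $r$. Then $z'$ eventually has one sign, and
$|z'|/Z_0'\ge c/T_0\to\infty$. Since $Z_0\to\infty$, we get
$|z|/Z_0\to\infty$, contrary to (b).

Now let $y=|z(\rho)|+\eps Z_\omega\pm z$. Then $y(\rho)\ge0$, and
$\cL_\omega y\ge0$ by \eqref{super}. If $y$ takes a negative value, there is
$r_1>\rho$ with $y(r_1)<0$ and $y'(r_1)<0$. As long as $y<0$, we have
$(\mu_\omega y')'\le\mu_\omega P_\omega y<0$. Hence both $\mu_\omega y'$ and
$y$ decrease on all of $[r_1,\infty)$. On that interval,
\[
  \pm\mu_\omega z'=\mu_\omega y'-\eps T_\omega\le\mu_\omega(r_1)y'(r_1)<0,
\]
which contradicts \eqref{flux}. Thus $y\ge0$ for both signs.
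\end{proof}

\subsection{Convergence as $\omega\downarrow0$}

\begin{lemma}\label{lem:liou}
If $u\in C^2_{\rad}$, $L_0u=0$, and $u=O(\phi Z_0)$ at infinity, then $u=0$.
\end{lemma}

\begin{proof}
By \eqref{comp} with $\eps=0$, the quotient $u/\phi$ is bounded. So $u\in L^2$,
and Lemma~\ref{lem:ker} applies.
\end{proof}

\begin{lemma}\label{lem:lim}
Let $\omega_n\downarrow0$, and let $u_n\in H^1_{\rad}$ satisfy
$L_{\omega_n}u_n=-a_n\phi_{\omega_n}$, where $a_n\to a$ and $u_n(0)\to b$ in
$\R$. Then $u_n$ converges in $C^2_{\mathrm{loc}}([0,\infty))$ to a solution
$u\in C^2_{\rad}$ of $L_0u=-a\phi$ with $u=O(\phi Z_0)$ at infinity. If $a=0$,
then $b=0$.
\end{lemma}

\begin{proof}
The convergence is continuous dependence for \eqref{ivp}. By \eqref{comp},
\[
  \frac{|u_n|}{\phi_{\omega_n}}
  \le\frac{|u_n(R)|}{\phi_{\omega_n}(R)}+|a_n|Z_{\omega_n}
  \qquad\text{on }[R,\infty).
\]
The pointwise limit of this inequality gives $u=O(\phi Z_0)$. If $a=0$, then
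$u=0$ by Lemma~\ref{lem:liou}, so $b=u(0)=0$.
\end{proof}

\begin{proposition}\label{prop:eta}
For small $\omega>0$, the map $\omega\mapsto\phi_\omega\in H^1_{\rad}$ is of
class $C^1$. As $\omega\downarrow0$, its derivative $\eta_\omega$ converges in
$C^2_{\mathrm{loc}}([0,\infty))$ to the unique solution $\eta_0\in C^2_{\rad}$
of $L_0\eta_0=-\phi$ with $\eta_0=O(\phi Z_0)$ at infinity. Moreover,
\begin{equation}\label{ratio}
  \lim_{r\to\infty}\frac{\eta_0}{\phi Z_0}=-\frac1{1+\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} Differentiability.
The operator $L_\omega$ is injective on $H^1_{\rad}$ for small $\omega>0$.
Otherwise we could normalize kernel elements by $u_n(0)=1$ and contradict
Lemma~\ref{lem:lim} with $a_n=0$. Being a compact perturbation of
$-\Delta+\omega$, it is therefore an isomorphism $H^1_{\rad}\to H^{-1}_{\rad}$.
The implicit function theorem, applied to
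\[
  -\Delta u+\omega u+|u|^{p-1}u-(u_+)^q=0,
\]
gives a $C^1$ curve of nonzero radial solutions through $(\omega,\phi_\omega)$.
These solutions are nonnegative, as one sees by testing with the negative part,
and hence positive by the strong maximum principle. By
Proposition~\ref{prop:known}\,(i), the curve is $\omega\mapsto\phi_\omega$.
Differentiating \eqref{profile} gives $L_\omega\eta_\omega=-\phi_\omega$.

\smallskip\noindent\textbf{Step 2:} Convergence.
Let $\omega_n\downarrow0$. If $|\eta_{\omega_n}(0)|\to\infty$, then
$u_n=\eta_{\omega_n}/\eta_{\omega_n}(0)$ contradicts Lemma~\ref{lem:lim},
because $a=0$ and $b=1$. Thus $\eta_\omega(0)$ stays bounded as
$\omega\downarrow0$. By Lemma~\ref{lem:lim} with $a_n=1$, a subsequence of
$\eta_{\omega_n}$ converges in $C^2_{\mathrm{loc}}$ to a solution $\eta_0$ of
$L_0\eta_0=-\phi$ with $\eta_0=O(\phi Z_0)$. Such a solution is unique by
Lemma~\ref{lem:liou}. Hence the whole family converges.

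\smallskip\noindent\textbf{Step 3:} Asymptotics.
The function $y=\eta_0/\phi+Z_0/(1+\gamma)$ is $O(Z_0)$. By \eqref{super} and
Lemma~\ref{lem:Z},
\[
  \cL_0y=-1+\frac{1+P_0Z_0}{1+\gamma}\to0\qquad(r\to\infty).
\]
For any $\eps>0$, we may therefore apply \eqref{comp} with a large $\rho$.
Since $Z_0\to\infty$, this gives $\limsup_{r\to\infty}|y|/Z_0\le\eps$, and
\eqref{ratio} follows.
\end{proof}

\section{Construction of an unstable direction}\label{sec:dir}

By \eqref{ratio}, $\eta_0$ is negative for large $r$. Hence
$\pair{\eta_0}\phi$ is well defined in $[-\infty,\infty)$.

\begin{proposition}\label{prop:dir}
If $\pair{\eta_0}\phi\in[-\infty,0)$, there is a real $\psi\in H^1_{\rad}$ with
$\pair\psi\phi=0$ and $Q(\psi,\psi)<0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_0$, $P=P_0$, and $z=\eta_0/\phi$. All integrals are over
$(0,\infty)$. Set
\[
  m=\int\mu,\qquad \cQ(y_1,y_2)=\int\mu\,(y_1'y_2'+Py_1y_2).
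\]
By \eqref{ratio} and Lemma~\ref{lem:Z}, $z\to-\infty$ at infinity and $Pz$ is
bounded. Thus $(\mu z')'=\mu(1+Pz)$ is integrable. So $\mu z'$ has a limit at
infinity, and this limit is zero by \eqref{flux}. Also, $\mu z'$ vanishes at
$r=0$.

Let $y$ be Lipschitz on $[0,\infty)$ and constant for large $r$, so that
$\phi y\in H^1_{\rad}$. Integration by parts gives
\begin{equation}\label{weak}
  \cQ(z,y)=-\int\mu y,\qquad Q(\phi y,\phi y)=|S^{d-1}|\,\cQ(y,y).
\end{equation}
For the second identity, use
$|\nabla(\phi y)|^2=\phi^2|\nabla y|^2+\nabla\phi\cdot\nabla(\phi y^2)$ and
$L_0\phi=P\phi$. In particular, $\cQ(z,1)=-m$, and $\cQ(1,1)<0$ by
Lemma~\ref{lem:index}.

For $k>\max_{[0,R]}|z|$, define
\[
  z_k=\max\{z,-k\},\qquad c_k=-\frac1m\int\mu z_k,\qquad
  \psi=\phi\,(z_k+c_k).
\]
The function $z_k$ is Lipschitz and constant for large $r$. Hence
$\psi\in H^1_{\rad}$, and $\pair\psi\phi=0$ by the choice of $c_k$. As
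$k\to\infty$, monotone and dominated convergence give, respectively,
\[
  \int\mu z_k\to\frac{\pair{\eta_0}\phi}{|S^{d-1}|}\in[-\infty,0),\qquad
  \cQ(z_k,1)=\int\mu Pz_k\to\cQ(z,1)=-m.
\]
Fix $k$ so large that $c_k>0$ and $\cQ(z_k,1)\le-m/2$.

We have $(z_k')^2=z'z_k'$ almost everywhere. Wherever $z_k\ne z$, we have $P>0$
and $z<z_k<0$. Therefore, by \eqref{weak},
\[
  \cQ(z_k,z_k)=\cQ(z,z_k)+\int\mu Pz_k(z_k-z)\le\cQ(z,z_k)=c_km.
\]
It follows that
\[
  \frac{Q(\psi,\psi)}{|S^{d-1}|}
  =\cQ(z_k,z_k)+2c_k\cQ(z_k,1)+c_k^2\cQ(1,1)\le c_k^2\cQ(1,1)<0.\qedhere
\]
\end{proof}

\section{Proof of instability}\label{sec:inst}

The next statement corresponds to \cite[Proposition~5.3]{FH25}. We prove it
without modulation.

\begin{proposition}\label{prop:inst}
Suppose that a real $\psi\in H^1_{\rad}$ satisfies $\pair\psi\phi=0$ and
$Q(\psi,\psi)<0$. Then $\phi$ is unstable.
\end{proposition}

\begin{proof}
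For complex-valued $u\in H^1$, define
\[
  Bu=\frac1{\|\phi\|_{L^2}^2}
  \Bigl(\psi\int_{\R^d}u\phi\,dx-\phi\int_{\R^d}u\psi\,dx\Bigr),\qquad
  A(u)=\frac12(u,iBu)_{L^2}.
\]
The operator $B$ is complex linear, skew-adjoint in $L^2$, and bounded from
$H^{-1}$ to $H^1$. It satisfies $B\phi=\psi$. Since $iB$ is symmetric, every
solution of \eqref{nls} obeys
\begin{equation}\label{Adot}
  \frac d{dt}A(u(t))=\pair{\pt_tu}{iBu}=-\pair{E'(u)}{Bu}.
\end{equation}

\smallskip\noindent\textbf{Step 1:} An energy inequality.
The function $(u,s)\mapsto\pt_s^2E(u+sBu)$ is continuous on $H^1\times\R$, and
it equals $Q(\psi,\psi)<0$ at $(\phi,0)$. The function
$s\mapsto K(\phi+s\psi)$ vanishes at $s=0$. Its derivative there is
$Q(\phi,\psi)$, which is nonzero by Lemma~\ref{lem:index}. So we can choose
$s_0>0$, and then $\eps>0$, such that for $\|u-\phi\|_{H^1}<\eps$:
\begin{itemize}
\item $u+sBu\ne0$ and $\pt_s^2E(u+sBu)<0$ for $|s|\le s_0$;
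\item $K(u+s_0Bu)$ and $K(u-s_0Bu)$ have opposite signs.
\end{itemize}
For such $u$, there is $s\in(-s_0,s_0)$ with $K(u+sBu)=0$.
Proposition~\ref{prop:known}\,(ii) and concavity give
$E(\phi)\le E(u+sBu)\le E(u)+s\pair{E'(u)}{Bu}$. Hence
\begin{equation}\label{gap}
  E(\phi)-E(u)\le s_0|\pair{E'(u)}{Bu}|.
\end{equation}
Both sides are invariant under $u\mapsto e^{i\theta}u$. Thus \eqref{gap} holds
on
\[
  \mathcal U=\{u\in H^1:\inf\nolimits_\theta\|u-e^{i\theta}\phi\|_{H^1}<\eps\}.
\]

\smallskip\noindent\textbf{Step 2:} Translations.
Let $u$ be radial with $\|u-e^{i\theta}\phi(\cdot-a)\|_{H^1}<\delta$. By
reflection, the same bound holds with $-a$ in place of $a$. So
$\|\phi(\cdot-2a)-\phi\|_{H^1}<2\delta$. The left-hand side is continuous in
$a$, vanishes only at $a=0$, and tends to $\sqrt2\|\phi\|_{H^1}$ as
$|a|\to\infty$. Hence $a$ is small when $\delta$ is small, and we can fix
$\delta>0$ such that every such $u$ lies in $\mathcal U$.

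\smallskip\noindent\textbf{Step 3:} Conclusion.
Suppose that $\phi$ is stable, and let $u(0)=\phi+s\psi$ with $s>0$ small. The
solution is global and radial, so it remains in $\mathcal U$ by Step~2. Strict
concavity and $E'(\phi)=0$ give $E(u(0))<E(\phi)$. By \eqref{Adot},
\eqref{gap}, and conservation of energy,
\[
  \Bigl|\frac d{dt}A(u(t))\Bigr|\ge\frac{E(\phi)-E(u(0))}{s_0}>0
  \qquad(t\in\R).
\]
This derivative is continuous, so $A(u(t))$ is unbounded. But
$|A(u(t))|\le C\|u(t)\|_{L^2}^2=C\|u(0)\|_{L^2}^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Z}, condition \eqref{asym} is equivalent to
$\eta_0\sim-\phi Z_0$. So Proposition~\ref{prop:eta} gives existence,
uniqueness, and convergence.

For large $r$ we have $-\eta_0\phi\ge cr^2\phi^2$ with some $c>0$. Hence
$\pair{\eta_0}\phi=-\infty$ if $\phi\notin\cF(H^1)$. If $\phi\in\cF(H^1)$, then
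$(d,p)\ne(4,2)$ by \eqref{decay}. So $|\eta_0|\le C(1+r^2)\phi$, and therefore
$\eta_0\in\cF(H^{-1})$. In either case, Propositions~\ref{prop:dir}
and~\ref{prop:inst} show that $\phi$ is unstable when $\pair{\eta_0}\phi<0$.
\end{proof}

\section{Limit of the mass slope}\label{sec:slope}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We have $M'(\omega)=\pair{\eta_\omega}{\phi_\omega}$, and the integrand
converges locally uniformly to $\eta_0\phi$. It remains to control the tails.
Let $\omega>0$ be small. By \eqref{R}, $\omega+V_\omega>0$ on $[R,\infty)$, so
the classical maximum principle holds for $L_\omega$ there. Also,
$\eta_\omega\to0$ at infinity, since $\eta_\omega\in H^1_{\rad}$.

\smallskip\noindent\textbf{Case 1:} $\phi\notin\cF(H^1)$.
Here we argue as in \cite{FH26}. Fix $\rho\ge R$ with $\eta_0(\rho)<0$. For
small $\omega$ we have $\eta_\omega(\rho)<0$ and $L_\omega\eta_\omega<0$, so
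$\eta_\omega\le0$ on $[\rho,\infty)$. Fatou's lemma gives
$\limsup_{\omega\downarrow0}M'(\omega)\le\pair{\eta_0}\phi=-\infty$.

\smallskip\noindent\textbf{Case 2:} $\phi\in\cF(H^1)$.
We first show that $\phi_\omega\le2\phi$ on $[R,\infty)$ for small $\omega$.
The function $\phi_\omega-2\phi$ is negative at $R$ and tends to zero at
infinity. By \eqref{R}, $h(s)=s^{p-1}-s^{q-1}$ is positive and increasing on an
interval containing the values of $\phi_\omega$ and $\phi$ on $[R,\infty)$. At
a positive maximum we would therefore have
\[
  \Delta(\phi_\omega-2\phi)=(\omega+h(\phi_\omega))\phi_\omega-2h(\phi)\phi>0,
\]
which is impossible.

Next we find a radial $g\ge0$ on $\{|x|\ge R\}$ such that $-\Delta g\ge\phi$
and $g\phi$ is integrable. Note that $\alpha>2$, by \eqref{decay} and
$\phi\in\cF(H^1)$. If $d=2$, take $g=C(1-r^{2-\alpha})$ with $C$ large. If
$d\ge3$, take the Newtonian potential $g=(-\Delta)^{-1}\phi$. In that case
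Hardy's inequality for $\hat\phi$ gives
\[
  \pair g\phi=\bigl\||\xi|^{-1}\hat\phi\bigr\|_{L^2}^2
  \le C\bigl\||x|\phi\bigr\|_{L^2}^2<\infty.
\]

Choose $C_1$ with $|\eta_\omega(R)|\le C_1\phi_\omega(R)$ for all small
$\omega$. On $[R,\infty)$,
\[
  L_\omega(2g+C_1\phi_\omega\pm\eta_\omega)\ge2\phi-\phi_\omega\ge0.
\]
The maximum principle gives $|\eta_\omega|\le2g+C_1\phi_\omega$ there. Thus
$|\eta_\omega\phi_\omega|\le4(g+C_1\phi)\phi$ on $\{|x|\ge R\}$, and dominated
convergence completes the proof.
\end{proof}

\end{document}
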